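# Generalized Higgs mechanism beyond spin-wave theory in long-range quantum antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-wave theory predicts that an antiferromagnetic exchange $r^{-\alpha}$ in $d$ dimensions leaves the Goldstone mode linear for $\alpha>d$, makes it sublinear for $d-2<\alpha<d$, and gives it a mass at $\alpha=d-2$. We study the interacting model for $d\ge2$ and all positive $\alpha\ge d-2$. We prove Néel order above a finite spin $S$. In the isotropic case we prove that, at any spin with Néel order, the exact spectral weight follows the three predicted regimes. The spin-wave energy is accurate to relative order $1/S$, uniformly in momentum and volume. For easy-plane anisotropy in two dimensions with $\alpha<2$, we find instead that the first $1/S$ correction diverges at long wavelengths. It points to the exponent $(3\alpha-2)/4$ in place of $\alpha/2$, and we prove an upper bound with this exponent.

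---

Long-range forces can remove the gapless mode that normally accompanies a broken continuous symmetry, as in the charged Bose gas and the superconductor [1]. Diessel, Diehl, Defenu, Rosch and Chiocchetta [2] placed these examples in a family of power-law models with three regimes: ordinary, anomalous and massive Goldstone modes. Their treatment of the antiferromagnet assumes Néel order and keeps only quadratic fluctuations. It gives the same exponents for the isotropic and easy-plane models.

The effect of magnon interactions on this classification has remained open, because the model is frustrated. Quantum Monte Carlo spectra have been obtained for staggered couplings, which avoid the sign problem but have different thresholds [3]. Even the order is in question, since Schwinger-boson theory finds spin liquids in a closely related spin-1/2 model [4].

Rigorous results rest on reflection positivity, which gives order for nearest-neighbour [5,6] and unfrustrated summable couplings [7,8]. It also applies to Coulomb lattice gases [7] and constrains frustrated magnets [9]. For nearest neighbours, sum rules bound the magnon energy from above [10]. In these spin models a double commutator can be controlled by operator norms. The corresponding estimate here involves $\sum_r r^2J(r)$ or $\sum_rJ(r)$, and both diverge in the anomalous and massive regimes. We remove this obstacle by bounding the double commutator in terms of itself.

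Our first main result is a proof of Néel order and of two-sided bounds on the exact Goldstone spectrum. Our second main result, obtained at first order in $1/S$, is that the spin-wave dispersion of the two-dimensional easy-plane model is unstable for $\alpha<2$.

***Antiferromagnetic Heisenberg model—*** Consider spins of length $S$ on a periodic cubic lattice with even side $L$ and $N=L^d$ sites:

$$
H=\frac12\sum_{x\ne y}J(x-y)\left(S^1_xS^1_y+S^2_xS^2_y+\gamma S^3_xS^3_y\right)-BM,\qquad M=\sum_x(-1)^xS^1_x. \tag{1}
$$

We assume throughout that

$$d\ge2,\qquad \alpha>0,\qquad \alpha\ge d-2,\qquad 0<\gamma\le1 .$$

A non-summable power law needs a convention on the torus. We screen it at the system size and sum over images. Thus $J(0)=0$, and otherwise

$$
J(x)=\sum_{n\in\mathbb Z^d}j(x+Ln),\qquad j(x)=\frac{2^{-\alpha}}{\Gamma(\alpha/2)}\int_0^\infty du\,u^{-\alpha/2-1}e^{-|x|^2/4u-u/L^2}. \tag{2}
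$$

Then $J(x)\to|x|^{-\alpha}$ as $L\to\infty$. No rescaling of energy or time is made. Unless stated otherwise, the symmetry-breaking field is $B=L^{-2}$.

Expectations refer to the uniform mixture of ground states, and $m=\langle M\rangle/N$. Constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d,\alpha,\gamma$.

Let $Q=(\pi,\dots,\pi)$ and $\hat J(k)=\sum_xJ(x)e^{ik\cdot x}$, and define

$$
D=-\hat J(Q),\qquad \varepsilon(k)=\hat J(k)+D,\qquad \varepsilon_\gamma(k)=\gamma\varepsilon(k)+(1-\gamma)D .
$$

The spin-wave Goldstone branch of Ref. [2] is $E_q=S\sqrt{\varepsilon_\gamma(q)\,\varepsilon(Q+q)}$. For $0<|q|\le1$, App. A gives

$$
E_q\asymp S\times\begin{cases}|q| & \alpha>d,\\ |q|\sqrt{\ln(2+1/|q|)} & \alpha=d,\\ |q|^{(2+\alpha-d)/2} & \alpha<d.\end{cases} \tag{3}
$$

***Néel order—*** The order assumed in Ref. [2] can be proved (App. D).

**Theorem 1.**

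(a) $\liminf_{L\to\infty}m\ge S-C$.

(b) For any $S$, long-range order at $B=0$, meaning $\liminf_L\langle M^2\rangle/N^2>0$, implies $\liminf_L m>0$ at $B=L^{-2}$.

(c) For $d=3$ and $\gamma=1$, long-range order holds for every $\alpha\ge1$ and every $S\ge7/2$.

***Goldstone spectrum—*** Let $S^a_k=N^{-1/2}\sum_xe^{ik\cdot x}S^a_x$, and let $E_{\rm gs}$ be the ground-state energy. The exact dynamical structure factors are the measures

$$
\mu^a_k(d\omega)=\langle S^a_{-k}\,\delta(\omega-H+E_{\rm gs})\,S^a_k\rangle\,d\omega .
$$

The Goldstone mode appears in the conserved density $S^3_q$ and in the phase fluctuation $S^2_{Q+q}$. We write $\langle\cdot\rangle_n$ and $\langle\cdot\rangle_\phi$ for averages over $\omega$ with the corresponding normalized measures. Put $\delta=0$ for $\gamma=1$ and $\delta=1$ otherwise, and

$$
\tau(q)=\begin{cases}|q|^2& d+\alpha>4,\\ |q|^2\ln^2(2+1/|q|)& d+\alpha=4,\\ |q|^{(d+\alpha)/2}& d+\alpha<4.\end{cases}
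$$

**Theorem 2.** Let $S\ge1/2$, $L\ge L_0(S)$ and $m>0$. For every lattice momentum $q\ne0,Q$,

$$
\Big\langle\frac{\omega}{E_q}\Big\rangle_n\le K\xi_q,\qquad
\Big\langle\frac{E_q}{\omega}\Big\rangle_n\le Kr_q,\qquad
\Big\langle\Big(\frac{\omega}{E_q}\Big)^{\pm1}\Big\rangle_\phi\le K\sqrt{\xi_qr_q}, \tag{4}
$$

where

$$
K=\Big(\frac{S+C}{m}\Big)^2,\qquad r_q=\frac{\varepsilon_\gamma(q)}{\gamma\varepsilon(q)},\qquad \xi_q=1+\frac{C\delta\,\tau(q)}{S|q|^2}.
$$

The proof is in App. E. Suppose that $m$ stays positive as $L\to\infty$, and that either $\gamma=1$ or $d+\alpha>4$. Then all right-hand sides in Eq. (4) are bounded for $|q|\le1$. By Markov's inequality, all but a fraction $O(1/\lambda)$ of the weight in each channel lies in $[E_q/\lambda,\lambda E_q]$, uniformly in $q$ and $L$. The three regimes therefore hold in the interacting model:

I. For $\alpha>d$, the weight lies at energies of order $|q|$.

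II. For $d-2<\alpha<d$, it lies at energies of order $|q|^{(2+\alpha-d)/2}$. In particular, the spectrum is gapless although the exchange is not summable.

III. For $\alpha=d-2$, it stays at energies of order one as $q\to0$. The fraction below an energy $\omega$ is $O(\omega)$ uniformly in $q$, so no weight accumulates at zero energy.

In the density channel, the last bound holds for every $0<\gamma\le1$, because $\xi_q$ does not enter it.

For $\gamma=1$ the theorem is also quantitative. Here $\xi_q=r_q=1$, and Theorem 1(a) gives $K=1+O(1/S)$ at large $S$. In both channels, Eq. (4) and Jensen's inequality give

$$
K^{-1}\le\frac{\langle\omega\rangle}{E_q}\le K,\qquad \Big\langle\frac{(\omega-E_q)^2}{\omega E_q}\Big\rangle\le2(K-1). \tag{5}
$$

Thus, for $0<\eta\le1$, all but a fraction $O(1/S\eta^2)$ of the weight lies within $\eta E_q$ of $E_q$. This holds on the whole Brillouin zone, down to $|q|=2\pi/L$.

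***Easy-plane anomaly—*** For $d=2$, $\alpha<2$ and $\gamma<1$, the factor $\xi_q$ diverges as $q\to0$. The same divergence appears in the magnon energy $\omega_q$ itself. At first order in $1/S$ (App. F),

$$
\frac{\omega_q}{E_q}=1+\frac{\kappa}{2\rho S}\,|q|^{\alpha/2-1}\,[1+o(1)]+O(S^{-2}),\qquad q\to0. \tag{6}
$$

Here $\varepsilon(Q+q)\simeq\rho|q|^2$, and $\kappa\propto\sqrt{1-\gamma}$ is positive and given in Eq. (F2). Linear spin-wave theory therefore fails below $q_*=(\kappa/\rho S)^{2/(2-\alpha)}$.

The mechanism resembles a London force. For $\gamma<1$ the in-plane magnetization is not conserved, and its zero-point correlations decay as $r^{-3+\alpha/2}$. Multiplied by $J(r)$, they produce an effective aligning interaction $r^{-3-\alpha/2}$ for the Néel axis. This adds a stiffness proportional to $|q|^{1+\alpha/2}$, which dominates $|q|^2$:

$$
\omega_q^2\simeq\varepsilon_\gamma(q)\left[\rho S^2|q|^2+\kappa S|q|^{1+\alpha/2}\right].
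$$

The second term corresponds to the exponent $(3\alpha-2)/4$, in place of the value $\alpha/2$ of Ref. [2]. In the ordered phase, Theorem 2 gives the rigorous bounds

$$
\langle\omega\rangle_\phi\lesssim_{S,m}|q|^{(3\alpha-2)/4},\qquad \langle1/\omega\rangle_n\lesssim_{S,m}|q|^{-\alpha/2}.
$$

Higher orders therefore cannot make the mode harder than the new exponent allows, and it is gapless for $\alpha>2/3$.

If the first-order power persists for $q\ll q_*$, the Goldstone mode becomes massive at $\alpha=2/3$, whereas linear theory has no massive regime for $\alpha>0$ in two dimensions. This extrapolation is a conjecture. Equation (6) is a term of the $1/S$ expansion, not a theorem at fixed $S$.

***Conclusions—*** The three regimes of the long-range antiferromagnet are exact properties of the ordered isotropic model, and of the easy-plane model when $d+\alpha>4$. In the two-dimensional easy-plane model with $\alpha<2$, quantum fluctuations overwhelm the classical stiffness.

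The results have the following limits.

- The mass in regime III is a statement about spectral weight, not a many-body gap. At $B=0$ an ordered torus has a second level within $O(L^{-\alpha})$ of the ground state (App. D).
- The range $\alpha<d-2$, the case $\gamma=0$, and the ferromagnet and Bose gas of Ref. [2] are not covered.
- At small spin, Néel order remains a hypothesis.

## Appendix A: The exchange in momentum space

Let $|k|$ be the distance from $k$ to $2\pi\mathbb Z^d$, and let $\bar k=|k|+1/L$. Set $v_k=v(\bar k)$, where $v(t)$ equals $t^{\alpha-d}$, $\ln(2+1/t)$ or $1$ for $\alpha<d$, $\alpha=d$ or $\alpha>d$. With $\alpha'=\min(1,\alpha-d)$, we claim

$$
\varepsilon(k)\asymp v_k|k-Q|^2,\qquad D\asymp1,\qquad
|\nabla^2\varepsilon(k)|\lesssim\begin{cases}v_k\bar k^{-2}&\alpha\le d,\\ \bar k^{\alpha'-2}&\alpha>d,\end{cases} \tag{A1}
$$

where $\nabla^2$ denotes the Hessian.

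By Eq. (2), on lattice momenta,

$$
\varepsilon(k)=\frac{2^{-\alpha}}{\Gamma(\alpha/2)}\int_0^\infty du\,u^{-\alpha/2-1}e^{-u/L^2}\,[\Theta_u(k)-\Theta_u(Q)]. \tag{A2}
$$

We use this formula to define $\varepsilon$ for all $k$. Here $\Theta_u(k)=\prod_i\vartheta(k_i)$ and, with $z=e^{-1/4u}$,

$$
\vartheta(p)=\sum_{n\in\mathbb Z}z^{n^2}e^{inp}=\prod_{n\ge1}(1-z^{2n})(1+2z^{2n-1}\cos p+z^{4n-2}).
$$

Each factor is positive and increasing in $\cos p$. The integrand of Eq. (A2) is therefore nonnegative, and the range $1\le u\le2$ gives $\varepsilon(k)\gtrsim|k-Q|^2$.

The range $u\le1$ contributes $O(1)$ to $\varepsilon$ and its Hessian. For $u\ge1$, Poisson summation gives $\Theta_u(k)=(4\pi u)^{d/2}\sum_ne^{-u|k+2\pi n|^2}$. Hence

$$
u^{d/2}e^{-u|k|^2}\lesssim\Theta_u(k)\lesssim u^{d/2}e^{-u|k|^2/2},\qquad |\nabla^2\Theta_u(k)|\lesssim u^{d/2+1}e^{-u|k|^2/2}.
$$

Integration over $u$ gives the Hessian bound and $v_k/C-C\le\varepsilon(k)\le Cv_k$. Since $\varepsilon$ has its minimum $0$ at $Q$, the Hessian bound gives $\varepsilon\lesssim|k-Q|^2$ near $Q$. Together these prove the first claim. Finally, $J(0)=0$ implies $D=N^{-1}\sum_k\varepsilon(k)\asymp1$.

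Write $\sum'=N^{-1}\sum_{k\ne Q}$, and define

$$
w(k)=\varepsilon(Q+k)+\delta+L^{-2},\qquad \sigma=\sqrt{w/\varepsilon},\qquad \Delta_q\varepsilon(k)=\tfrac12[\varepsilon(k+q)+\varepsilon(k-q)]-\varepsilon(k).
$$

**Lemma 1.** For all lattice momenta $q$, with $\tau(0)=0$,

$$
{\sum}'\sigma(k)\lesssim1,\qquad {\sum}'\sigma(k)\varepsilon(k+q)\lesssim1+\varepsilon(Q+q),\qquad {\sum}'\sigma(k)|\Delta_q\varepsilon(k)|\lesssim\varepsilon(Q+q)+\delta\tau(q).
$$

*Proof.* Let $g_k=\sqrt{v_k}/\bar k$. Our assumptions imply $d+\alpha>2$, so $g_k\lesssim\bar k^{-\nu}$ for some $\nu<d$. Thus $N^{-1}\sum_k g_k\lesssim1$ and $\bar k^dg_k\lesssim1$. By Eq. (A1),

$$
\sigma(k)\lesssim g_{k-Q}\,\frac{\bar k+\delta}{\sqrt{v_k}}\lesssim g_{k-Q}. \tag{A3}
$$

This proves the first bound.

For the second, put $q'=Q+q$. Since $v_{q'}\lesssim1+\varepsilon(q')$, it suffices to show that $N^{-1}\sum_pg_pv_{p+q'}\lesssim v_{q'}$. Where $|p+q'|\ge|q'|/2$, we have $v_{p+q'}\lesssim v_{q'}$. Elsewhere $g_p\lesssim g_{q'}$, and this region contributes at most $Cg_{q'}\,\bar q'^{\,d}v_{q'}\lesssim v_{q'}$.

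The third bound is trivial for $q=0$. For $|q|\ge1/2$ it follows from the second, used at $0$ and $\pm q$. For $0<|q|<1/2$ we split the sum into three regions.

1. The region $|k|<2|q|$ contributes at most $C(|q|+\delta)|q|^d\sqrt{v_q}$, by Eqs. (A1) and (A3).
2. The region $|k|\ge\max(1,2|q|)$ contributes at most $C|q|^2$, by Taylor's theorem.
3. In the region $2|q|\le|k|<1$, Taylor's theorem gives $C|q|^2$ if $\alpha>d$. If $\alpha\le d$, it gives $C|q|^2\int_{|q|}^1(t+\delta)\sqrt{v(t)}\,t^{d-3}dt$.

The terms without $\delta$ are $O(|q|^2)$ by the bounds on $g$. Those with $\delta$ are $O(\tau(q))$ by direct integration. Since $|q|^2\lesssim\varepsilon(Q+q)$, the lemma follows. ∎

## Appendix B: Infrared bound

Apps. B and C hold for any $0\le B\le L^{-2}$. Put $\gamma_1=\gamma_2=1$ and $\gamma_3=\gamma$, and define

$$
s_a(k)=\int d\mu^a_k,\qquad f_a(k)=2\int\omega\,d\mu^a_k,\qquad \chi_a(k)=2\int_{\omega>0}\omega^{-1}d\mu^a_k .
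$$

The Hamiltonian is invariant under lattice inversion, and under a unit translation combined with a $\pi$ rotation about axis 3. Hence $\mu^a_k=\mu^a_{-k}$, and $\langle S^a_xS^a_y\rangle$ depends only on $x-y$.

**Lemma 2.** For $k\ne Q$, the measure $\mu^a_k$ has no atom at zero, and $\chi_a(k)\le1/\gamma_a\varepsilon(k)$.

*Proof.* We follow the method of Refs. [5,7]. Let $R$ be the reflection $x_1\mapsto1-x_1$, and call $1\le x_1\le L/2$ the left half. We first show that $J(x-Ry)$ is a positive semidefinite matrix on the left half.

The Yukawa potential of mass $\mu$ is $Y_\mu(x)=\int_0^\infty du\,(4\pi u)^{-d/2}e^{-|x|^2/4u-\mu^2u}$. For $\alpha=d-2$ we have $j\propto Y_{1/L}$. For $\alpha>d-2$,

$$
j\propto\int_0^\infty dt\,t^{(\alpha-d)/2}\,Y_{\sqrt{t+L^{-2}}}.
$$

For $0<x_1<L$, the periodization of $Y_\mu$ is

$$
L^{1-d}\sum_{p\in(2\pi/L)\mathbb Z^{d-1}}e^{ip\cdot x_\perp}\frac{e^{-\Omega x_1}+e^{-\Omega(L-x_1)}}{2\Omega(1-e^{-\Omega L})},\qquad\Omega=\sqrt{p^2+\mu^2}.
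$$

At $x-Ry=(x_1+y_1-1,\,x_\perp-y_\perp)$, this is a sum of positive rank-one matrices, as required.

Let $V$ be the kernel with Fourier transform $\varepsilon$, that is, $J$ plus an on-site term $D$. For a real field $h$, set

$$
H(h)=H+\gamma_a\sum_{x,y}V(x-y)\left(h_xS^a_y+\tfrac12h_xh_y\right).
$$

This shifts $S^a_x\to S^a_x+h_x$ in the exchange and adds on-site terms. Represent the right half by $S^b_{Rx}=-\overline{S^b_x}$, where the bar is complex conjugation, and put $h'_x=-h_{Rx}$. The staggered field takes the same form on both halves. By the positivity just shown,

$$
H(h)=A(h)\otimes1+1\otimes\overline{A(h')}-\sum_iC_i(h)\otimes\overline{C_i(h')},
$$

where $A$ and $C_i$ depend only on the field values in the left half.

The Trotter formula writes $Z={\rm Tr}\,e^{-\beta H(h)}$ as a limit of sums $\sum_lT_l(h)\overline{T_l(h')}$. The Cauchy–Schwarz inequality then gives $Z(h,h')^2\le Z(h,h)Z(h',h')$. The same holds for every reflection through bonds.

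Now $Z$ is unchanged when a multiple of $(-1)^x$ is added to $h$, and it decays in all other directions. It therefore has maximizers. Choose one with the fewest nearest-neighbour bonds on which $h_x+h_y\ne0$. If such a bond existed, reflecting through it would give two maximizers, one of which has fewer such bonds. Thus $h\propto(-1)^x$, and $h=0$ is also a maximizer.

Expand to second order for $h_x\propto\cos k\cdot x$ and $h_x\propto\sin k\cdot x$, and add the results. This bounds the thermal susceptibility of $S^a_k$ by $1/\gamma_a\varepsilon(k)$ for every $\beta$. An atom at zero would contribute a term proportional to $\beta$, so the limit $\beta\to\infty$ proves the lemma. ∎

## Appendix C: Closing the sum rules

We have $f_c(q)=\langle[S^c_{-q},[H,S^c_q]]\rangle$. For $\{a,b,c\}=\{1,2,3\}$ and $O=\sum_xh_xS^c_x$ with real $h$,

$$
[O,[S^a_xS^a_y,O]]=-(h_x^2+h_y^2)S^a_xS^a_y+2h_xh_yS^b_xS^b_y\qquad(x\ne y).
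$$

Summing over $x,y$ and Fourier transforming gives the exact identity

$$
f_c(q)=\frac1N\sum_k\Big\{s_a(k)\big[\gamma_b\hat J(k+q)-\gamma_a\hat J(k)\big]+s_b(k)\big[\gamma_a\hat J(k+q)-\gamma_b\hat J(k)\big]\Big\}+Bm\,\mathbf 1_{c\ne1}. \tag{C1}
$$

The Bragg weights $\mathcal B_a=s_a(Q)/N$ satisfy

$$
\sum_a\Big(\mathcal B_a+{\sum}'s_a\Big)=S(S+1). \tag{C2}
$$

Separating $k=Q$ in Eq. (C1), and using $s_a(k)=s_a(-k)$, gives

$$
f_3(q)=(\mathcal B_1+\mathcal B_2)\,\varepsilon(Q+q)+{\sum}'(s_1+s_2)\,\Delta_q\varepsilon+Bm. \tag{C3}
$$

For $\gamma=1$, the functions $f_1$ and $f_2$ have the same form with permuted indices, and $f_1$ has no field term.

**Lemma 3.** $f_a(q)\lesssim S^2w(q)$ for all $q$, and $s_a(k)\lesssim S\sigma(k)$ for $k\ne Q$.

*Proof.* Let $X=\max_{a,q}f_a(q)/w(q)$, which is finite at finite $L$. For $k\ne Q$, the Cauchy–Schwarz inequality and Lemma 2 give

$$
s_a(k)\le\tfrac12\sqrt{f_a(k)\chi_a(k)}\lesssim\sqrt X\,\sigma(k).
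$$

Insert this in Eq. (C3), and use Eq. (C2) and the third bound of Lemma 1. The result is $f_3\lesssim(S^2+\sqrt X)w$. The same applies to $f_1$ and $f_2$ when $\gamma=1$.

For $\gamma<1$ we have $w\ge1$, and each bracket in Eq. (C1) is at most $C[1+\varepsilon(k+q)+\varepsilon(k)]$ in modulus. The first two bounds of Lemma 1 then give the same estimate for $f_1$ and $f_2$.

Hence $X\le C(S^2+\sqrt X)$, so $X\lesssim S^2$. ∎

## Appendix D: Néel order

Lemmas 1 and 3 and Eq. (C2) give $\sum_a\mathcal B_a\ge S^2-CS$. Also $f_a(Q)\lesssim S^2v(1/L)$. Put $\zeta_L=L^{1-d}\sqrt{v(1/L)}$, which tends to zero because $d+\alpha>2$.

*Proof of Theorem 1(a).* Let $L^{-2}/2\le B\le L^{-2}$. The identity $[H,S^3_{q=0}]=iBS^2_Q$ shows that $\mu^2_Q$ has no atom at zero. It also gives $\chi_2(Q)=f_3(0)/B^2=m/B$. Therefore

$$
\mathcal B_2\le\frac1{2N}\sqrt{f_2(Q)\,m/B}\lesssim S^{3/2}\zeta_L .
$$

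Next rotate the state by $\pi/2$ about axis 1. This exchanges $s_2$ and $s_3$, preserves the field term, and cannot lower the energy. Thus $(1-\gamma)\sum_k\hat J(k)[s_3(k)-s_2(k)]\ge0$. For $\gamma<1$ this gives

$$
D(\mathcal B_3-\mathcal B_2)\le{\sum}'|\hat J|\,(s_2+s_3)\lesssim S .
$$

For $\gamma=1$, symmetry gives $\mathcal B_3=\mathcal B_2$. So for $L\ge L_0(S)$,

$$
\mathcal B_2+\mathcal B_3\lesssim S,\qquad \mathcal B_1\ge S^2-CS. \tag{D1}
$$

It remains to compare $\mathcal B_1$ with $m^2$. The function $m(B)$ is nondecreasing with values in $[0,S]$. Away from finitely many level crossings in the interval, the ground-state projection $P$ is analytic in $B$. At such points, perturbation theory gives $PMP=NmP$ and $m'(B)=\chi_1(Q)$. At one of them $m'(B)\le2SL^2$, and there

$$
\mathcal B_1-m^2\le\frac1{2N}\sqrt{f_1(Q)\,m'(B)}\lesssim S^{3/2}\zeta_L .
$$

By monotonicity, $m^2\ge S^2-CS$ at $B=L^{-2}$ for large $L$. ∎

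*Proof of Theorem 1(b).* We use the trial state of Ref. [11]. Let $\varrho$ be the zero-field ground state, with Bragg weight $\mathcal B_1$, and put $\lambda=N\sqrt{\mathcal B_1}$. Odd moments of $M$ vanish in $\varrho$.

The state $\frac12(1+M/\lambda)\varrho(1+M/\lambda)$ is normalized and has $\langle M\rangle=\lambda$. Its zero-field energy exceeds the minimum by $f_1(Q)/4N\mathcal B_1$. The variational principle at $B=L^{-2}$ therefore gives

$$
m\ge\sqrt{\mathcal B_1}-CS^2\zeta_L^2/\mathcal B_1 . \qquad∎
$$

At $B=0$ the mean energy of $\mu^1_Q$ is $f_1(Q)/2N\mathcal B_1$. In an ordered system with $\alpha<d$ this is $O(L^{-\alpha})$. Since $\langle M\rangle=0$, the ground state is either degenerate or has a gap of at most this size.

*Proof of Theorem 1(c).* Take $B=0$ and $\gamma=1$, so that $s_1=s_2=s_3$. Put $Y=S(S+1)/3$ and $I=\sum'1/\varepsilon$. Averaging Eq. (C3) over $q$ gives $N^{-1}\sum_qf_a(q)\le2DY$. Lemma 2 and the Cauchy–Schwarz inequality then give

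$$
\mathcal B_1\ge Y-\sqrt{YDI/2}.
$$

For $S\ge7/2$ we have $2Y\ge10.5$, so it suffices to show that $\limsup_LDI<8.7$.

Use $t=1/4u$ and $z=e^{-t}$ in Eq. (A2). The weight becomes $t^{\alpha/2-1}dt/\Gamma(\alpha/2)$ as $L\to\infty$. In this limit $D$ is the integral of $1-\Theta_u(Q)$ with the same weight. Since $\vartheta(\pi)\ge1-2z$,

$$
1-\Theta_u(Q)\le F:=\min(1,6z).
$$

For $z\le1/2$, the inequality $0\le1-\cos np\le n^2(1-\cos p)$ gives $\vartheta(k_i)-\vartheta(\pi)\ge2z(1-5z^3)(1+\cos k_i)$. Hence

$$
\Theta_u(k)-\Theta_u(Q)\ge G\,\Big(1+\tfrac13\sum_i\cos k_i\Big),\qquad G:=6z(1-2z)^2(1-5z^3)\,\mathbf 1_{z\le1/2}.
$$

The zone average of $(1+\frac13\sum_i\cos k_i)^{-1}$ is Watson's integral, $1.516\ldots$ [12]. Thus

$$
\limsup_LDI\le1.517\,\frac{\int t^{\alpha/2-1}F\,dt}{\int t^{\alpha/2-1}G\,dt}.
$$

The ratio $G/F$ is nondecreasing in $t$, so for $\alpha\ge1$ the right side is largest at $\alpha=1$. There

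$$
\int t^{-1/2}F\,dt\le2\sqrt{\ln6}+1/\sqrt{\ln6}<3.425 .
$$

Moreover $\int G\,dt=31/32$ and $\int tG\,dt\le\ln2+11/6$. Jensen's inequality gives

$$
\int t^{-1/2}G\,dt\ge(31/32)^{3/2}(\ln2+11/6)^{-1/2}>0.599 .
$$

Finally, $1.517\times3.425/0.599<8.7$. ∎

## Appendix E: Spectral bounds

Let $q\ne0,Q$, and write $\varepsilon'=\varepsilon(Q+q)$. Then $\varepsilon'\gtrsim|q|^2\gtrsim L^{-2}$ and $\varepsilon_\gamma(q)\gtrsim L^{-2}$. With $S_+=S+C$, we claim

$$
f_3(q)\le S_+^2\xi_q\,\varepsilon',\qquad f_2(Q+q)\le S_+^2\,\varepsilon_\gamma(q). \tag{E1}
$$

The first bound follows from Eqs. (C2) and (C3) and Lemmas 1 and 3. For $\gamma=1$, the second follows in the same way.

For $\gamma<1$, the term $k=Q$ in Eq. (C1) for $f_2(Q+q)$ is

$$
\mathcal B_1\varepsilon_\gamma(q)+\mathcal B_3[\varepsilon(q)-(1-\gamma)D].
$$

By Eqs. (C2) and (D1), this is at most $(S^2+CS)\varepsilon_\gamma(q)$. By Lemmas 1 and 3, the remaining terms are at most $CS[1+\varepsilon(q)]\lesssim S\varepsilon_\gamma(q)$. This proves Eq. (E1).

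Lemma 2 gives $\chi_3(q)\le r_q/\varepsilon_\gamma(q)$ and $\chi_2(Q+q)\le1/\varepsilon'$. Using $s\le\frac12\sqrt{f\chi}$,

$$
s_3(q)\le\frac{S_+}2\sqrt{\frac{\xi_qr_q\,\varepsilon'}{\varepsilon_\gamma(q)}},\qquad s_2(Q+q)\le\frac{S_+}2\sqrt{\frac{\varepsilon_\gamma(q)}{\varepsilon'}} .
$$

The commutator $[S^2_{-Q-q},S^3_q]=iM/N$ and the Cauchy–Schwarz inequality give the uncertainty relation $s_3(q)s_2(Q+q)\ge m^2/4$ [13]. Each upper bound thus becomes a lower bound on the other structure factor:

$$
s_3(q)\ge\frac{m^2}{2S_+}\sqrt{\frac{\varepsilon'}{\varepsilon_\gamma(q)}},\qquad s_2(Q+q)\ge\frac{m^2}{2S_+}\sqrt{\frac{\varepsilon_\gamma(q)}{\xi_qr_q\,\varepsilon'}} .
$$

In each channel $\langle\omega\rangle=f/2s$ and $\langle1/\omega\rangle=\chi/2s$. Substitution gives Eq. (4), with $K$ replaced by $S_+^3/Sm^2$ or $SS_+/m^2$. Both are at most $(S+C)^2/m^2$ after enlarging $C$. ∎

## Appendix F: First order in $1/S$

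This appendix is perturbative. We take $L\to\infty$, $d=2$, $0<\alpha<2$ and $\gamma<1$.

Symmetry under a $\pi$ rotation about axis 1 excludes cubic magnon vertices. The first correction to the spectrum is therefore frequency independent [14]. Each transverse channel has a single pole at $\omega_q$, up to three-magnon weight of relative order $S^{-2}$.

For a single pole, $f=2\omega_qs$, and the uncertainty relation of App. E is an equality. Hence $\omega_q=\sqrt{f_3(q)f_2(Q+q)}/m$ through relative order $1/S$.

To this order we may evaluate Eq. (C1) with $\mathcal B_1=m^2$, $m=S+O(1)$, and the harmonic structure factors

$$
s_2(k)=\frac S2\sqrt{\frac{\varepsilon_\gamma(Q+k)}{\varepsilon(k)}},\qquad s_3(k)=\frac S2\sqrt{\frac{\varepsilon(Q+k)}{\varepsilon_\gamma(k)}} .
$$

The connected part of $s_1$ is $O(S^0)$ and does not contribute. By Lemma 1, the relative correction to $f_2(Q+q)\simeq m^2\varepsilon_\gamma(q)$ is $O(1/S)$ uniformly for small $q$. The other factor is

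$$
f_3(q)=m^2\varepsilon(Q+q)+\int\frac{d^2k}{(2\pi)^2}\,s_2(k)\,\Delta_q\varepsilon(k). \tag{F1}
$$

Near $k=0$, $\varepsilon(k)$ equals $c_\alpha|k|^{\alpha-2}$ plus a smooth function, where $c_\alpha=2^{2-\alpha}\pi\,\Gamma(1-\alpha/2)/\Gamma(\alpha/2)$. Also $\varepsilon_\gamma(Q)=(1-\gamma)D$. Thus

$$
s_2(k)\simeq\frac S2\sqrt{\frac{(1-\gamma)D}{c_\alpha}}\;|k|^b,\qquad b=1-\frac\alpha2 .
$$

Rescale $k$ by $|q|$. The rescaled integrand is dominated at infinity by $|k|^{\alpha/2-3}$, which is integrable because $\alpha<2$. The region $|k|\ge1$ of the original integral contributes only $O(|q|^2)$. By dominated convergence, the leading behaviour is obtained by inserting the pure powers and integrating over the plane.

For $0<p<2$,

$$
|k|^p=A_p\int d^2r\,\frac{1-\cos k\cdot r}{|r|^{2+p}},\qquad A_p=\frac{2^p\,\Gamma(1+p/2)}{\pi\,|\Gamma(-p/2)|}>0 .
$$

The inverse Fourier transform of $\Delta_q(c_\alpha|k|^{\alpha-2})$ is $-(1-\cos q\cdot r)|r|^{-\alpha}$, which vanishes at $r=0$. Therefore

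$$
\int\frac{d^2k}{(2\pi)^2}|k|^b\,\Delta_q\big(c_\alpha|k|^{\alpha-2}\big)=A_b\int d^2r\,\frac{1-\cos q\cdot r}{|r|^{2+b+\alpha}}=\frac{A_b}{A_{b+\alpha}}\,|q|^{1+\alpha/2}.
$$

The integral in Eq. (F1) is thus $\kappa S|q|^{1+\alpha/2}[1+o(1)]$, with

$$
\kappa=\frac12\sqrt{\frac{(1-\gamma)D}{c_\alpha}}\;\frac{A_{1-\alpha/2}}{A_{1+\alpha/2}}>0 . \tag{F2}
$$

Expanding $\sqrt{f_3f_2}/m$ gives Eq. (6).
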